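\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{noitemsep,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\PR}{\mathop{\mathbf{Pr}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\OI}{\{0,1\}}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\adv}{\operatorname{adv}}

\title{The Generalised Linial--Nisan conjecture fails at depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution on $\OI^n$ is \emph{$\eps$-almost $k$-wise independent} if every conjunction of at most $k$ literals has its uniform probability, up to a factor of $1\pm\eps$.
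Aaronson conjectured that such distributions, with $k$ and $1/\eps$ polynomial in $n$, fool constant-depth circuits of size $2^{n^{o(1)}}$.
He later refuted this for depth three and above.
The case of depth two, which corresponds to Arthur--Merlin query algorithms, was left open.

In the first part of this article we refute the conjecture at depth two.
For all constants $K\ge1$ and $\gamma,\delta\in(0,1)$ we construct a distribution $\mu$ and a formula $f$ such that
\begin{itemize}
\item $\mu$ is $n^{-K}$-almost $n^{1-\gamma}$-wise independent, and its $\chi^2$-divergence from the uniform distribution is $O(1)$;
\item $f$ is a monotone DNF of width $O(\log^2n)$ and size $2^{O(\log^2n)}$;
\item $f$ accepts a uniform input with probability at most $\delta$, and an input drawn from $\mu$ with probability at least $1-\delta$.
\end{itemize}

In the second part we ask whether a smaller formula could do the same.
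We show that for distributions of bounded $\chi^2$-divergence the conjecture \emph{holds} for all DNFs of size $2^{o(\log^2n/\log\log n)}$.
So, among such distributions, the counterexample is optimal up to a factor of $\log\log n$ in the exponent.
\end{abstract}

\section{Introduction}\label{s_intro}

There are two natural ways to require that a distribution $\mu$ on $\OI^n$ look uniform to short conjunctions.
Informally,
\begin{itemize}
\item $\mu$ is \emph{$k$-wise independent} if every conjunction of at most $k$ literals has exactly its uniform probability;
\item $\mu$ is \emph{$\eps$-almost $k$-wise independent} if the same is true up to a \emph{multiplicative} error of $1\pm\eps$.
\end{itemize}

Linial and Nisan~\cite{LN90} conjectured that the first property, with $k$ poly-logarithmic, is enough to fool constant-depth circuits.
This was proved for depth two by Bazzi~\cite{Baz09}, whose argument was simplified by Razborov~\cite{Raz09}, and for every depth by Braverman~\cite{Bra10}.
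The second property is much easier to satisfy, and its power is not as well understood.
The following results are the closest to this work.
\begin{itemize}
\item In 2010 Aaronson~\cite{Aar10} proposed the \emph{Generalised Linial--Nisan (GLN) conjecture}: if $k$ and $1/\eps$ are both $n^{\Omega(1)}$, then almost independence fools all constant-depth circuits of size $2^{n^{o(1)}}$.
He showed that it would give an oracle relative to which $\mathit{BQP}\not\subseteq\mathit{PH}$, and that its depth-two case would give one for $\mathit{BQP}\not\subseteq\mathit{AM}$.
Fefferman and Umans~\cite{FU10} showed that the conjecture would also imply the security of certain Nisan--Wigderson generators.
\item Soon afterwards Aaronson~\cite{Aar11} found a counterexample of depth three, based on testing whether a function is surjective.
The case of depth two was left open (see also~\cite[Section~2]{FU10}).
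\item Raz and Tal~\cite{RT22} eventually obtained the oracle separations by a different method, which does not decide the depth-two conjecture.
To our knowledge it has remained open.
\end{itemize}

In the first half of this article (Section~\ref{s_counter}) we show that the conjecture is false at depth two.
For $k\ge2$ and small $\eps$ we construct an $\eps$-almost $k$-wise independent distribution that is distinguished from uniform, with advantage arbitrarily close to $1$, by a monotone DNF of width
\[
O\bigl(\log k\cdot\log(1/\eps)\bigr).
\]
In the setting of the conjecture the width is $O(\log^2n)$ and the size is $2^{O(\log^2n)}$.
Poly-logarithmic width is the regime that matters for Arthur--Merlin algorithms, so the conjecture fails where it was meant to be applied.
Nor can it be repaired by a moderate strengthening of the hypothesis: it stays false for $k=n^{1-o(1)}$ and any prescribed $\eps=2^{-n^{o(1)}}$.

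In the second half (Section~\ref{s_small}) we try to understand the quantity $\log k\cdot\log(1/\eps)$.
Our distribution has bounded $\chi^2$-divergence from the uniform one.
We will see that every almost independent distribution with this property fools DNFs of width $w$, provided that $k$ is at least a suitable polynomial in $w$ and
\[
(w+\log k)\cdot\log w\ \in\ o\bigl(\log k\cdot\log(1/\eps)\bigr).
\]
The proof shows that every DNF is close to a sum of $k$-juntas with small total $L_1$-norm.
The restriction on the divergence is a real limitation of this second result: we do not prove it for arbitrary almost independent distributions.

\paragraph{Why a DNF can see more than its terms.}
Arrange the variables in rows, and call a row \emph{active} if it consists of ones.
A short conjunction can establish that some $t$ rows are active, but it cannot establish that \emph{no other} row is active.
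If $\lambda$ active rows are expected, then the latter event has probability $e^{-\Omega(\lambda)}$ whatever the conjunction says.
So we may hide a parity constraint in the inputs with exactly $t$ active rows, and no short conjunction will notice.
The difficulty of certifying an absence also underlies the counterexample in~\cite{Aar11}.

It may seem that a DNF faces the same obstacle, since it accepts only when one of its terms does.
However, it can simply accept \emph{all} inputs with more than $t$ active rows, and test the parity on the others.
(This is the usual way to make a function on a slice monotone~\cite{Ber82}.)
The inputs with more than $t$ active rows make up almost all of every individual term.
But each of them satisfies many terms at once, and when $t$ exceeds $\lambda$ by a constant factor, they make up only a constant fraction of the \emph{union} of the terms.
The rest of the union consists of the inputs that carry the hidden constraint.

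\section{Preliminaries and definitions}\label{s_defi}

We write $[n]=\{1,\dots,n\}$, and $\log$ is to the base $2$.
The uniform distribution is denoted by $U$.
Expectations and norms are taken with respect to $U$, unless another distribution is indicated.
For a distribution $\mu$ on $\OI^n$ with density $\varphi(x)=2^n\mu(x)$ and a function $f:\OI^n\to\OI$, let
\[
\chi^2(\mu)=\|\varphi-1\|_2^2
\qquad\text{and}\qquad
\adv_\mu(f)=\bigl|\E_\mu[f]-\E[f]\bigr|.
\]

A \emph{term} $C$ is a conjunction of literals on distinct variables, and $|C|$ is the number of these literals.
We identify a term with its indicator function.
A \emph{DNF} is a disjunction of terms.
Its \emph{size} is the number of terms, its \emph{width} is the largest number of literals in a term, and it is \emph{monotone} if it has no negated variables.
A \emph{$k$-junta} is a real function that depends on at most $k$ variables.

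\subsection{Almost independence}

Both definitions below, as well as the conjecture, are from~\cite{Aar10}.

\begin{definition}[Almost independence]
A distribution $\mu$ on $\OI^n$ is \emph{$\eps$-almost $k$-wise independent} if every term $C$ with $|C|\le k$ satisfies
\[
1-\eps\ \le\ \frac{\E_\mu[C]}{2^{-|C|}}\ \le\ 1+\eps .
\]
\end{definition}

\begin{conjecture}[GLN at depth two]
If $\mu$ is an $n^{-\Omega(1)}$-almost $n^{\Omega(1)}$-wise independent distribution on $\OI^n$ and $f$ is a DNF of size $2^{n^{o(1)}}$, then $\adv_\mu(f)\in o(1)$.
\end{conjecture}

Appending independent uniform bits to $\mu$ preserves both its almost independence and $\chi^2(\mu)$.
Therefore an example on some number of variables is also an example on any larger number of variables.

\begin{definition}[Fat content]
For $g:\OI^n\to\mathbb R$, let $\fat_k(g)$ be the infimum of $\sum_C|\alpha_C|\cdot2^{-|C|}$ over all representations $g=\sum_C\alpha_CC$ by terms with $|C|\le k$.
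It is infinite if there is no such representation.
\end{definition}

Clearly, $\fat_k$ is subadditive.
Expanding a $k$-junta $g$ over the assignments to its variables shows that $\fat_k(g)\le\|g\|_1$.

\begin{claim}\label{c_transfer}
If $\mu$ is $\eps$-almost $k$-wise independent, where $\eps>0$, then for all $f:\OI^n\to\OI$ and $g:\OI^n\to\mathbb R$ with $\fat_k(g)<\infty$,
\[
\adv_\mu(f)\ \le\ \eps\cdot\fat_k(g)+\sqrt{\chi^2(\mu)}\cdot\|f-g\|_2 .
\]
\end{claim}

\begin{proof}
With $\varphi$ the density of $\mu$, we have $\E_\mu[f]-\E[f]=\E[(\varphi-1)g]+\E[(\varphi-1)(f-g)]$.
Bound the first summand term by term, and the second one by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Fourier analysis}

This material is used only in Section~\ref{s_small}; for background see~\cite{OD14}.
Let $e_S(x)=(-1)^{\sum_{i\in S}x_i}$ and $\hat f(S)=\E[f\cdot e_S]$.
The derivative of $f$ in the directions $A\subseteq[n]$ is
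\begin{equation}\label{m_der}
\partial_Af(x)\ =\ \sum_{S\supseteq A}\hat f(S)\,e_{S\setminus A}(x)
\ =\ 2^{-|A|}\sum_{y\in\OI^A}e_A(y)\,f\bigl(y,x_{[n]\setminus A}\bigr).
\end{equation}

\begin{fact}[Fourier tails of DNFs~\cite{LMN93,Man95}; see {\cite[Chapter~4]{OD14}}]\label{f_tail}
There is a constant $c_0\ge1$ such that, for every DNF $f$ of width at most $w$, where $w\ge1$, and every real $u\ge0$,
\[
\sum_{|S|>u}\hat f(S)^2\ \le\ 2\cdot2^{-u/(c_0w)} .
\]
\end{fact}

\begin{fact}[Hypercontractivity; see {\cite[Chapter~9]{OD14}}]\label{f_hyper}
For every $g:\OI^n\to\mathbb R$ and $d\ge0$,
\[
\sum_{|S|\le d}\hat g(S)^2\ \le\ 3^d\,\|g\|_{4/3}^2 .
\]
\end{fact}

\section{Hiding a parity in a slice: a counterexample at depth two}\label{s_counter}

\begin{theorem}\label{t_counter}
For all $\gamma,\delta\in(0,1)$ there is a constant $c\ge2$ with the following property.
Let $k\ge2$, $0<\eps\le1/c$ and $n\ge\eps^{-\gamma}k\log k$.
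Then there are a distribution $\mu$ on $\OI^n$ and a monotone DNF $f$ such that
\begin{itemize}
\item $\mu$ is $\eps$-almost $k$-wise independent and $\chi^2(\mu)\le c$;
\item $f$ has width at most $c\log k\cdot\log(1/\eps)$ and size at most $(k/\eps)^{c\log(1/\eps)}$;
\item $\E[f]\le\delta$ and $\E_\mu[f]\ge1-\delta$.
\end{itemize}
\end{theorem}

Taking $k=\lceil n^{1-\gamma}\rceil$ and $\eps=n^{-K}$, and applying the theorem with $\gamma/(2K)$ in place of $\gamma$, we obtain the following.

\begin{corollary}\label{cr_GLN}
The GLN conjecture is false at depth two.
For all constants $K\ge1$ and $\gamma,\delta\in(0,1)$ and all large $n$, some $n^{-K}$-almost $n^{1-\gamma}$-wise independent distribution $\mu$ on $\OI^n$ has $\adv_\mu(f)\ge1-2\delta$ for a monotone DNF $f$ of width $O(\log^2n)$ and size $2^{O(\log^2n)}$.
Moreover, $\chi^2(\mu)\in O(1)$.
\end{corollary}

The construction is made of identical blocks.
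Fix an even integer $a\ge4$, an odd integer $\Delta\ge1$ and an integer $\ell\ge2$, and put
\begin{equation}\label{m_par}
\lambda=a\Delta,\qquad t=\lambda+\Delta,\qquad M=\lambda\cdot2^\ell,\qquad \rho=2^{-\ell}.
\end{equation}
Note that $t$ is odd, $M$ is even and $t<M$.

A \emph{block} consists of $M$ rows, numbered $1,\dots,M$, with $\ell$ variables in each row.
As in the tribes function~\cite{BL85}, we look at the conjunction of each row: the row is \emph{active} if all its variables equal $1$.
Under $U$ the rows are active independently with probability $\rho$.
So the number $Z$ of active rows is binomial, with mean $\lambda$.
Define a function on the block by
\[
h=\begin{cases}
(-1)^{\text{the sum of the indices of the active rows}}&\text{if }Z=t;\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{l_hide}
We have $\E[h]=0$.
Moreover, every term $C$ on the variables of the block with $|C|\le M/4$ satisfies
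\[
\bigl|\E[h\mid C=1]\bigr|\ \le\ e^{-3\lambda/8}.
\]
\end{lemma}

In words, $1+h$ is a probability density that no short term can tell from the uniform one.
The bound is \emph{relative} to the probability of the term, which is what almost independence requires.

\begin{proof}[Proof of Lemma~\ref{l_hide}]
Group the rows into the $M/2$ pairs $\{2i-1,2i\}$, and call a pair \emph{free} if $C$ mentions none of its variables.
The number $m$ of free pairs is at least $M/2-|C|\ge M/4$.

Fix any assignment to all the variables outside the free pairs that satisfies $C$.
Suppose that it makes $b$ rows active, and let $\sigma\in\{\pm1\}$ be $-1$ raised to the sum of their indices.
The remaining rows are still active independently with probability $\rho$.
Hence the conditional expectation of $h$ is $\sigma$ times the coefficient of $z^{t-b}$ in
\[
\prod_{\text{rows $i$ of the free pairs}}\bigl(1-\rho+(-1)^i\rho z\bigr)
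\ =\ \bigl((1-\rho)^2-\rho^2z^2\bigr)^m ,
\]
where the coefficient is $0$ if $b>t$.
The absolute values of all the coefficients sum to
\[
\bigl((1-\rho)^2+\rho^2\bigr)^m
=\bigl(1-2\rho(1-\rho)\bigr)^m
\le\exp\Bigl(-2\rho\cdot\frac34\cdot\frac M4\Bigr)
=e^{-3\lambda/8},
\]
as $\rho\le1/4$.
Averaging over the fixed assignment gives the inequality.

If $C$ is the empty term, then $b=0$.
The polynomial above is even and $t$ is odd, so $\E[h]=0$.
\end{proof}

Next we check that the slice $Z=t$ is not too rare, and that it is comparable to everything above it.
Let
\[
q=\PR[Z=t]\qquad\text{and}\qquad r=\PR[Z>t].
\]

\begin{lemma}\label{l_slice}
We have $r\le aq$ and $q\ge e^{-2\lambda/a^2}/(4\lambda)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_slice}]
For $0\le j<M$,
\begin{equation}\label{m_ratio}
\frac{\PR[Z=j+1]}{\PR[Z=j]}\ =\ \frac{M-j}{M-\lambda}\cdot\frac\lambda{j+1}.
\end{equation}
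For $j\ge t$ this is at most $\lambda/t$.
Therefore $r\le q\sum_{i\ge1}(\lambda/t)^i=q\lambda/\Delta=aq$.

The ratio~\eqref{m_ratio} exceeds $1$ for $j<\lambda$ and is below $1$ for $j\ge\lambda$, so $\lambda$ is the most likely value of $Z$.
By Markov's inequality, $Z$ takes one of the values $0,\dots,2\lambda-1$ with probability at least $1/2$.
Hence $\PR[Z=\lambda]\ge1/(4\lambda)$.
For $\lambda\le j<t$ we use $M-\lambda\ge3\lambda$ to see that~\eqref{m_ratio} is at least
\[
\Bigl(1-\frac1{3a}\Bigr)\cdot\frac1{1+1/a}\ \ge\ e^{-2/a}.
\]
Multiplying these $\Delta=\lambda/a$ ratios gives the bound on $q$.
\end{proof}

Now we put many blocks together.

\begin{lemma}\label{l_many}
Let $a\ge4$ be even, $\Delta\ge1$ be odd, $\lambda=a\Delta$, $k\ge2$ and $\delta\in(0,1)$.
Assume that
\[
\eps_0\ =\ 300\,a\lambda\,\delta^{-1}e^{-\lambda/4}\ \le\ 1 .
\]
Then for some
\[
n_0\ \in\ O\Bigl(a\lambda\,\delta^{-1}\,e^{2\lambda/a^2}\,(k+\lambda)\log k\Bigr)
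\]
there are a distribution $\mu$ on $\OI^{n_0}$ and a monotone DNF $f$ such that
\begin{itemize}
\item $\mu$ is $\eps_0$-almost $k$-wise independent and $\chi^2(\mu)\le e^{33a/\delta}$;
\item $f$ has width $O(a^2\lambda\,\delta^{-1}\log k)$ and size at most $(n_0+1)^{O(a^2\lambda/\delta)}$;
\item $\E[f]\le\delta$ and $\E_\mu[f]\ge1-\delta$.
\end{itemize}
The implied constants are absolute.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_many}]
Let $\ell\ge2$ be the least integer for which $M=\lambda2^\ell\ge4k$.
Then $M\le\max\{4\lambda,8k\}$ and, since $\lambda\ge4$, also $\ell\le2\log k$.
We use blocks with the parameters~\eqref{m_par}, and take
\[
B=\Bigl\lceil\frac{32a}{\delta q}\Bigr\rceil
\]
of them, on disjoint sets of variables.
By Lemma~\ref{l_slice},
\begin{equation}\label{m_B}
\frac{32a}\delta\le Bq\le\frac{33a}\delta
\qquad\text{and}\qquad
B\le132\,a\lambda\,\delta^{-1}e^{2\lambda/a^2}.
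\end{equation}
The number of variables is $n_0=BM\ell$, which obeys the stated bound.

\medskip\noindent\emph{The distribution.}
Let $h_j$ be the copy of $h$ on the $j$-th block, and let $\mu$ have the density
\[
\varphi=\prod_{j=1}^B(1+h_j).
\]
This is a density, as $|h|\le1$ and $\E[h]=0$.
By~\eqref{m_B},
\[
\chi^2(\mu)\le\E[\varphi^2]=(1+q)^B\le e^{33a/\delta}.
\]

Let $C$ be a term with $|C|\le k$, and let $C_j$ be its part in the $j$-th block.
Conditioned on $C=1$, the blocks are independent under $U$, and so
\[
\frac{\E_\mu[C]}{2^{-|C|}}\ =\ \E[\varphi\mid C=1]\ =\ \prod_{j=1}^B\bigl(1+\E[h_j\mid C_j=1]\bigr).
\]
As $k\le M/4$, Lemma~\ref{l_hide} puts every factor within $\eta=e^{-3\lambda/8}$ of $1$.
From~\eqref{m_B} and $2\lambda/a^2\le\lambda/8$ we get $B\eta\le\eps_0/2\le1/2$.
Therefore the product lies between $1-B\eta$ and $e^{B\eta}\le1+2B\eta$.
That is, $\mu$ is $\eps_0$-almost $k$-wise independent.

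\medskip\noindent\emph{The formula.}
Call a block \emph{good} if it has $Z>t$ or $h=1$.
Equivalently, a good block is one that contains a \emph{witness}, which is
\begin{itemize}
\item either a set of $t+1$ active rows,
\item or a set of $t$ active rows whose indices have an even sum.
\end{itemize}
A witness of the second kind need not say that the other rows are inactive: if one of them is active, then the block is good anyway.

Let $G$ be the number of good blocks, let
\[
s=\bigl\lceil B(r+3q/4)\bigr\rceil,
\]
and let $f=1$ exactly when $G\ge s$.
Then $1\le s\le B$, and $s\in O(a^2/\delta)$ by Lemma~\ref{l_slice} and~\eqref{m_B}.
The function $f$ is the disjunction, over all choices of $s$ blocks and of a potential witness in each of them, of the conjunction of all the variables in the chosen rows.
This is a monotone DNF.
Each of its terms is made of at most $s(t+1)\in O(a^2\lambda/\delta)$ rows.
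So its width is at most $s(t+1)\ell$ and its size is at most $(n_0+1)^{s(t+1)}$, as required.

\medskip\noindent\emph{The advantage.}
Since $\E[h]=0$, each of the events $h=1$ and $h=-1$ has uniform probability $q/2$.
The density $1+h$ doubles the probability of the first event and does not change that of $Z>t$.
So a block is good with probability $r+q/2$ under $U$, and with probability $r+q$ under $\mu$.

Under both distributions the blocks are independent.
Hence the variance of $G$ is at most $B(r+q)\le2aBq$, and its mean is at distance $Bq/4$ from $B(r+3q/4)$: below this value under $U$, and above it under $\mu$.
By Chebyshev's inequality and~\eqref{m_B}, both $\PR_U[G\ge s]$ and $\PR_\mu[G<s]$ are at most
\[
\frac{2aBq}{(Bq/4)^2}\ =\ \frac{32a}{Bq}\ \le\ \delta .\qedhere
\]
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{t_counter}]
Fix an even $a\ge4$ with $10/a^2\le\gamma/2$.
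Let $\Delta$ be the least odd integer for which $\lambda=a\Delta\ge5\ln(1/\eps)$, so that $\lambda\le5\ln(1/\eps)+2a$.
For the rest of this proof the implied constants depend on $\gamma$ and $\delta$, and $\eps$ is sufficiently small in terms of them.

We have $\eps_0\in O(\lambda\,\eps^{5/4})$, and so $\eps_0\le\eps$.
Also $e^{2\lambda/a^2}\in O(\eps^{-\gamma/2})$, and so Lemma~\ref{l_many} uses
\[
n_0\in O\bigl(\lambda^2\eps^{-\gamma/2}k\log k\bigr)
\]
variables, which is at most $\eps^{-\gamma}k\log k\le n$.
The lemma gives divergence $O(1)$, width $O(\log k\cdot\log(1/\eps))$ and size
\[
(n_0+1)^{O(\log(1/\eps))}\ \le\ (k/\eps)^{O(\log(1/\eps))}.
\]
Appending $n-n_0$ uniform bits completes the proof.
\end{proof}

\subsection{More about the counterexample}

One might hope to save the conjecture by asking for a much smaller error.
Choosing $t$ closer to $\lambda$ shows that no error of the form $2^{-n^{o(1)}}$ is small enough.

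\begin{claim}\label{c_tiny}
Let $\eps(n)\in(0,1)$ satisfy $\log(1/\eps)\le n^{o(1)}$.
Then for all large $n$ there are an $\eps$-almost $n^{1-o(1)}$-wise independent distribution $\mu$ on $\OI^n$ and a monotone DNF $f$ of size $2^{n^{o(1)}}$ with $\adv_\mu(f)\ge1-o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c_tiny}]
Apply Lemma~\ref{l_many} with $\delta=1/\log n$, with $a$ the least even integer above $3\sqrt{\ln(n/\eps)}$, and with $\Delta=a+1$.
Then $\lambda\le n^{o(1)}$, $e^{2\lambda/a^2}\le e^3$ and $e^{-\lambda/4}\le(\eps/n)^2$.
So $\eps_0\le\eps$ for large $n$.
For $2\le k\le n$ the number of variables is at most $kR$, for some $R\le n^{o(1)}$ that does not depend on $k$.
Take $k=\lfloor n/R\rfloor$.
The size of $f$ is at most $(n+1)^{O(a^2\lambda/\delta)}\le2^{n^{o(1)}}$.
\end{proof}

In the other direction, for weaker almost independence a formula of linear size is enough.

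\begin{claim}\label{c_linear}
For every $\delta\in(0,1)$ there is $\alpha>0$ such that the following holds for all large $n$ and $k=\lfloor2^{\alpha\sqrt{\log n}}\rfloor$.
Some $(1/k)$-almost $k$-wise independent distribution $\mu$ on $\OI^n$ has $\adv_\mu(f)\ge1-2\delta$ for a monotone DNF $f$ with at most $n$ terms.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c_linear}]
Use Theorem~\ref{t_counter} with $\gamma=1/2$ and $\eps=1/k$.
The size is at most $2^{2c\log^2k}$, which is at most $n$ for $\alpha=1/\sqrt{2c}$.
\end{proof}

Finally, neither one-sided version of the conjecture survives.
Our distribution makes a DNF \emph{more} likely to accept.
If in the proof of Lemma~\ref{l_many} we use the density $\prod_j(1-h_j)$, then a block is good with probability $r$ instead of $r+q$.
With the threshold $s=\lceil B(r+q/4)\rceil$, the same estimates give $\E[f]\ge1-\delta$ and $\E_\mu[f]\le\delta$.

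\section{On finding a smaller counterexample}\label{s_small}

The width in Theorem~\ref{t_counter} is the product of two logarithms.
A row needs about $\log k$ variables to stay hidden from terms of length $k$, and about $\log(1/\eps)$ active rows are needed to make the error small.
We will see that both factors are necessary, up to a logarithm of the width, as long as $\chi^2(\mu)$ is bounded.

By Claim~\ref{c_transfer}, it is enough to approximate DNFs in $L_2$ by functions of small fat content.
Mansour~\cite{Man95} showed that a DNF of width $w$ is approximated, to any constant error, by a polynomial with $w^{O(w)}$ monomials.
That gives fat content $w^{O(w)}$.
Using juntas in place of monomials, we divide the exponent by $\log k$.

Let $c_1=6c_0$, where $c_0$ is the constant from Fact~\ref{f_tail}.

\begin{theorem}\label{t_fat}
Let $f$ be a DNF of width at most $w$, where $w\ge1$.
Let $\delta\in(0,1]$, $d=\lceil c_1w\log(2/\delta)\rceil$ and $k\ge d^{14}$.
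Then there is $g:\OI^n\to\mathbb R$ with
\[
\|f-g\|_2\le\delta
\qquad\text{and}\qquad
\fat_k(g)\le d^{\,2+26d/\log k}.
\]
Consequently, every $\eps$-almost $k$-wise independent distribution $\mu$ satisfies
\[
\adv_\mu(f)\ \le\ \eps\cdot d^{\,2+26d/\log k}+\delta\sqrt{\chi^2(\mu)} .
\]
\end{theorem}

\begin{corollary}\label{cr_holds}
Let $\mu$ be an $n^{-\Omega(1)}$-almost $n^{\Omega(1)}$-wise independent distribution on $\OI^n$ with $\chi^2(\mu)\in O(1)$.
Then $\adv_\mu(f)\in o(1)$ for every DNF $f$ of size $2^{o(\log^2n/\log\log n)}$.
\end{corollary}

For constant $\delta$ and $w\ge\log k$, the fat content in Theorem~\ref{t_fat} is $2^{O(w\log w/\log k)}$.
This is optimal up to the factor $\log w$ in the exponent.

\begin{corollary}\label{cr_tight}
There is a constant $\beta>0$ such that for all $k\ge2$ and $w\ge(\log k)/\beta$, some DNF $f$ of width at most $w$ has the following property: every $g$ with $\|f-g\|_2\le\beta$ satisfies $\fat_k(g)\ge\frac14\cdot2^{\beta w/\log k}$.
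\end{corollary}

The proof of the theorem uses a bound on the higher derivatives of a DNF.
The bound and its derivation from Fourier tails are due to Tal~\cite{Tal17}; we include the short argument.

\begin{lemma}\label{l_der}
If $f$ is a DNF of width at most $w$, where $w\ge1$, then for every $j\ge0$,
\[
\sum_{|A|=j}\|\partial_Af\|_1\ \le\ (c_1w)^j .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_der}]
The case $j=0$ is trivial, so let $|A|=j\ge1$.
By~\eqref{m_der}, the values of $\partial_Af$ are integer multiples of $2^{-j}$.
Hence $\|\partial_Af\|_1\le2^j\|\partial_Af\|_2^2$.
By Parseval's identity and Fact~\ref{f_tail},
\begin{align*}
\sum_{|A|=j}\|\partial_Af\|_2^2
&=\sum_S\binom{|S|}j\hat f(S)^2
\ \le\ \frac1{j!}\sum_S|S|^j\hat f(S)^2\\
&\le\frac1{j!}\int_0^\infty ju^{j-1}\cdot2\cdot2^{-u/(c_0w)}\,du
\ =\ 2\Bigl(\frac{c_0w}{\ln2}\Bigr)^j .
\end{align*}
Finally, $2\cdot(2/\ln2)^j\le6^j$.
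\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_fat}]
We first outline the argument.
Friedgut's junta theorem~\cite{Fri98} keeps the Fourier coefficients that involve only influential variables, and uses hypercontractivity, as in~\cite{KKL88}, to discard the rest.
Here we do not discard a set when it contains a variable of small influence.
Instead we record that variable, differentiate with respect to it, and repeat with the variables that are influential for the derivative.
As in the container algorithm of Kleitman and Winston~\cite{KW82}, a few recorded elements then determine a small set of variables that contains the whole Fourier set.
Each record gives one junta, whose $L_1$-norm is controlled by Lemma~\ref{l_der}.
Each recorded variable reduces the available Fourier weight by a factor of $k/d$, so records of length $O(d/\log k)$ capture almost everything.

\medskip\noindent\emph{Traces.}
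Let
\[
m=\lceil13d/\log k\rceil .
\]
As $d\ge c_1w\ge6$ and $k\ge d^{14}$, we have $m\le d<k$.
For $A\subseteq[n]$ define
\[
I(A)=\sum_{S\supseteq A,\ |S|\le d}\hat f(S)^2
\qquad\text{and}\qquad
J(A)=A\cup\Bigl\{i\in[n]\ :\ I(A\cup\{i\})>\frac dk\cdot I(A)\Bigr\}.
\]
If $I(A)=0$, then $J(A)=A$.
If $I(A)>0$, then every $i\in J(A)$, including every $i\in A$, satisfies $I(A\cup\{i\})>(d/k)I(A)$.
Since $\sum_{i\in[n]}I(A\cup\{i\})\le d\cdot I(A)$, there are fewer than $k$ such $i$.
In both cases
\begin{equation}\label{m_J}
|J(A)|\le k\qquad\text{whenever }|A|\le m .
\end{equation}

For any $S\subseteq[n]$, run the following process.
Start with $A_0=\emptyset$.
Given $A_j$, stop if $S\subseteq J(A_j)$; otherwise let
\[
i_{j+1}=\min\bigl(S\setminus J(A_j)\bigr)
\qquad\text{and}\qquad
A_{j+1}=A_j\cup\{i_{j+1}\}.
\]
The chosen elements are distinct members of $S$, so the process stops.
Call the resulting sequence the \emph{trace} of $S$.
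Let $g$ be the part of the Fourier expansion of $f$ that has short traces:
\[
g=\sum_{S:\text{ the trace of $S$ has length less than }m}\hat f(S)\,e_S .
\]

\medskip\noindent\emph{The fat content.}
Let $\tau=(i_1,\dots,i_j)$ be the trace of some set, with $j<m$, and write $A_l=\{i_1,\dots,i_l\}$ and $A=A_j$.
Put
\[
V=J(A)\ \setminus\ \bigcup_{l=0}^{j-1}\bigl\{i<i_{l+1}\ :\ i\notin J(A_l)\bigr\}.
\]
We know that $i_{l+1}\notin J(A_l)$ for every $l<j$.
So a set $S$ has the trace $\tau$ exactly when it contains every $i_{l+1}$, contains no smaller element outside $J(A_l)$, and is a subset of $J(A)$.
That is, the sets with the trace $\tau$ are those with $A\subseteq S\subseteq V$.
Their contribution to $g$ is
\[
g_\tau=\sum_{A\subseteq S\subseteq V}\hat f(S)\,e_S
\ =\ e_A\cdot\E\bigl[\partial_Af\ \big|\ x_{V\setminus A}\bigr].
\]
By~\eqref{m_J} this is a $k$-junta.
Conditional expectation does not increase the $L_1$-norm, and therefore
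\[
\fat_k(g_\tau)\le\|g_\tau\|_1\le\|\partial_Af\|_1 .
\]
A set $A$ of size $j$ can be ordered in $j!\le d^j$ ways, and $c_1w\le d$.
So, by Lemma~\ref{l_der},
\[
\fat_k(g)\ \le\ \sum_{j<m}j!\,(c_1w)^j\ \le\ \sum_{j<m}d^{2j}\ \le\ d^{2m}\ \le\ d^{\,2+26d/\log k}.
\]

\medskip\noindent\emph{The error.}
Let $\mathcal A$ be the family of all sets $A_m$ that occur in the process, for some $S$ with a trace of length at least $m$.
Every such $S$ contains a member of $\mathcal A$, so
\begin{equation}\label{m_err}
\|f-g\|_2^2\ \le\ \sum_{|S|>d}\hat f(S)^2+\sum_{A\in\mathcal A}I(A).
\end{equation}
By Fact~\ref{f_tail} and the choice of $d$, the first sum is at most $2(\delta/2)^6\le\delta^2/2$.

For $A\in\mathcal A$ we have two bounds on $I(A)$.
First, each step of the process adds an element $i_{l+1}\notin J(A_l)$, so that $I(A_{l+1})\le(d/k)I(A_l)$.
As $I(\emptyset)\le1$,
\[
I(A)\le(d/k)^m .
\]
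Second, $I(A)$ is at most the Fourier weight of $\partial_Af$ on the levels up to $d$.
By Fact~\ref{f_hyper} and $|\partial_Af|\le1$,
\[
I(A)\ \le\ 3^d\,\|\partial_Af\|_{4/3}^2\ \le\ 3^d\,\|\partial_Af\|_1^{3/2}.
\]
Multiply the first bound raised to the power $1/3$ by the second one raised to the power $2/3$, and sum over $\mathcal A$.
Lemma~\ref{l_der} gives
\[
\sum_{A\in\mathcal A}I(A)
\ \le\ 3^{2d/3}\Bigl(\frac dk\Bigr)^{m/3}(c_1w)^m
\ \le\ 3^{2d/3}\Bigl(\frac{d^4}k\Bigr)^{m/3}
\ \le\ 3^{2d/3}\,k^{-m/6},
\]
where the last step uses $d^4\le\sqrt k$.
Now $3^{2d/3}\le2^{7d/6}$ and $k^{-m/6}\le2^{-13d/6}$.
So the second sum in~\eqref{m_err} is at most $2^{-d}\le\delta^2/2$, and $\|f-g\|_2\le\delta$.

The bound on $\adv_\mu(f)$ follows from Claim~\ref{c_transfer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr_holds}]
Let $\mu$ be $n^{-\alpha}$-almost $k$-wise independent with $k\ge n^\alpha$, for a constant $\alpha>0$, and let $f$ have $T\ge1$ terms.
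Fix a constant $\delta\in(0,1/2)$ and put $w=\lceil\log(T/\delta)\rceil$.
For large $n$ we have $w\le k$.

Remove from $f$ all terms with more than $w$ literals.
Each of them implies a term with exactly $w$ literals, so it has probability at most $2\cdot2^{-w}$ under both $\mu$ and $U$.
The removal therefore changes the advantage by at most $2\delta$.

Apply Theorem~\ref{t_fat} to the remaining formula.
Here $d\in o(\log^2n/\log\log n)$, so $k\ge d^{14}$ for large $n$, and $d^{\,2+26d/\log k}\le n^{o(1)}$.
Hence
\[
\adv_\mu(f)\ \le\ 2\delta+n^{-\alpha+o(1)}+\delta\sqrt{\chi^2(\mu)} .
\]
As $\delta$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr_tight}]
Let $c$ be the constant of Theorem~\ref{t_counter} for $\gamma=1/2$ and $\delta=1/4$, and let $\beta=1/(4c\log c)$.
Apply that theorem with $\eps=2^{-w/(c\log k)}$, which is at most $1/c$ by the assumption on $w$.
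We get a DNF $f$ of width at most $w$ with $\adv_\mu(f)\ge1/2$.
If $\|f-g\|_2\le\beta$, then Claim~\ref{c_transfer} gives
\[
\frac12\ \le\ \eps\cdot\fat_k(g)+\beta\sqrt c\ \le\ \eps\cdot\fat_k(g)+\frac14 .
\]
So $\fat_k(g)\ge1/(4\eps)\ge\frac14\cdot2^{\beta w/\log k}$.
\end{proof}

\section{Conclusions}\label{s_conc}

A DNF certifies each of its accepted inputs by a single term.
It is therefore tempting to expect that a distribution which nearly preserves the probability of every short term also preserves the probability of every small DNF.
\begin{itemize}
\item We have shown that this is false, already for monotone DNFs of size $2^{O(\log^2n)}$.
Together with~\cite{Aar11}, this refutes the GLN conjecture at every depth from two upwards.
\item We have shown that for distributions of bounded $\chi^2$-divergence, which include the counterexample, the conjecture holds up to size $2^{o(\log^2n/\log\log n)}$.
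\end{itemize}

Two questions about the exact point of failure are not answered here.
\begin{itemize}
\item Does Corollary~\ref{cr_holds} hold without the assumption on $\chi^2(\mu)$?
It would be enough to replace the $L_2$-approximation of Theorem~\ref{t_fat} by a pair of sandwiching polynomials of comparable fat content.
\item Can the factor $\log w$ between Theorem~\ref{t_fat} and Corollary~\ref{cr_tight} be removed?
A similar factor separates Mansour's bound $w^{O(w)}$ from the conjectured $2^{O(w)}$.
\end{itemize}

\end{document}
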